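\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CQ}{\mathbb{C}_{\mathbb{Q}}}
\newcommand{\numP}{\#\mathsf{P}}
\newcommand{\lambdab}{\boldsymbol{\lambda}}
\newcommand{\prob}[3]{\begin{description}\itemsep0pt
\item[\normalfont\it Name] #1
\item[\normalfont\it Instance] #2
\item[\normalfont\it Output] #3
\end{description}}

\title{A short proof that the independent set polynomial\\ is inapproximable outside the cardioid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of approximating the independent set polynomial $Z_G(\lambda)$ at a complex activity $\lambda$, for bipartite graphs $G$ of maximum degree at most $\Delta$. Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c} proved that the norm and the argument of $Z_G(\lambda)$ are both $\numP$-hard to approximate whenever $\lambda$ lies outside a cardioid-shaped region $\Lambda_\Delta$ and is not a positive real.

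We give a short, self-contained proof of their result in full. A convexity argument shows that gadgets implement a dense set of activities. A greedy algorithm on $2\times2$ matrices turns density into exponential precision. One path gadget then makes an arbitrary instance bipartite and of maximum degree three. The only hardness result that we assume is that of counting independent sets exactly.
\end{abstract}

\section{Introduction}

The independent set polynomial of a graph $G$, or hard-core partition function, is $Z_G(\lambda)=\sum_I\lambda^{|I|}$, where $I$ runs over the independent sets of $G$. The parameter $\lambda$ is the \emph{activity}. We are concerned with approximating $Z_G(\lambda)$ when $G$ has maximum degree at most $\Delta\geq3$.

On the real line, the complexity of this problem is governed by the thresholds $\lambda^*=\frac{(\Delta-1)^{\Delta-1}}{\Delta^\Delta}$ and $\lambda_c=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta}$.
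\begin{enumerate}
\item For $-\lambda^*<\lambda<\lambda_c$ there is an FPTAS, by results of Weitz~\cite{Weitz}, Harvey, Srivastava and Vondr\'ak~\cite{HSV}, and Patel and Regts~\cite{PaR}.
\item For $\lambda>\lambda_c$ and for $\lambda<-\lambda^*$ approximation is NP-hard, by results of Sly and Sun~\cite{SlySun} and of Galanis, Goldberg and \v{S}tefankovi\v{c}~\cite{GGS}, respectively.
\end{enumerate}
Both thresholds come from the recursion on the $\Delta$-regular tree. Studying this recursion for complex $\lambda$ led Peters and Regts~\cite{PeR} to the region
\[
\Lambda_\Delta=\Big\{\frac{z}{(1-z)^\Delta}\ \Big|\ z\in\C,\ |z|\leq\frac1{\Delta-1}\Big\}.
\]
Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c}~\cite{BGGS} proved that approximation is hard outside it. Our purpose is to give a simpler proof of their theorems, which concern the following two problems. We write $\CQ$ for the complex numbers with rational real and imaginary parts.

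\prob{$\#\mathsf{BipHardCoreNorm}(\lambda,\Delta,K)$.}
{A bipartite graph $G$ whose degrees are at most $\Delta$.}
{A rational $\widehat N$ which, unless $Z_G(\lambda)=0$, satisfies $\widehat N/K\leq|Z_G(\lambda)|\leq K\widehat N$.}

\begin{theorem}[\cite{BGGS}]\label{thm:norm}
For all $\Delta\geq3$ and $\lambda\in\CQ\setminus(\Lambda_\Delta\cup\R_{\geq0})$, the problem $\#\mathsf{BipHardCoreNorm}(\lambda,\Delta,1.01)$ is $\numP$-hard.
\end{theorem}

\prob{$\#\mathsf{BipHardCoreArg}(\lambda,\Delta,\rho)$.}
{A bipartite graph $G$ whose degrees are at most $\Delta$.}
{A rational $\widehat A$ which, unless $Z_G(\lambda)=0$, is within $\rho$ of some argument of $Z_G(\lambda)$.}

\begin{theorem}[\cite{BGGS}]\label{thm:arg}
For all $\Delta\geq3$ and $\lambda\in\CQ\setminus(\Lambda_\Delta\cup\R_{\geq0})$, the problem $\#\mathsf{BipHardCoreArg}(\lambda,\Delta,\pi/3)$ is $\numP$-hard.
\end{theorem}

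The proof also gives the statement about signs that was conjectured in~\cite{HSV}.

\begin{corollary}[\cite{BGGS}]\label{cor:sign}
For all $\Delta\geq3$ and rational $\lambda<-\lambda^*$, deciding whether $Z_G(\lambda)>0$ is $\numP$-hard on bipartite graphs of maximum degree at most $\Delta$.
\end{corollary}

Hardness is under polynomial-time Turing reductions. We reduce from counting the independent sets of an arbitrary graph, which is $\numP$-hard~\cite{PB}. Apart from this fact, we use only textbook algebra and analysis.

\subsection{Proof approach}

As in~\cite{BGGS}, we build gadgets that change the activity of a vertex to any prescribed value, with exponentially small error. The original proof builds them near a repelling fixpoint of the tree recursion and then carries them across the plane, tracking the precision throughout. We first prove density with no estimates at all, and obtain the precision afterwards. There are three steps.

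\emph{Density.} For non-real $\lambda$ we borrow from~\cite{BGGS} the Fibonacci-type trees whose ratios converge to a repelling fixpoint, and the idea of expanding the recursion to first order there. Our observation is that, after rescaling, the expansion is an \emph{average}. The rescaled limit set of the ratios is therefore convex. It is also invariant under a non-real expansion, so it is the whole plane. This replaces the simulation of integer polynomials, the $\epsilon$-coverings and the theory of Julia sets used in~\cite{BGGS}. A short induction on angles replaces their appeal to the Chudnovsky--Seymour theorem. For negative $\lambda$, density is a theorem of~\cite{GGS}, which~\cite{BGGS} imports. We prove the rational case, which is all that is needed. We follow their idea of an irrational rotation, but have only three exceptional values to handle.

\emph{Precision.} Given density, a greedy choice of transfer matrices reaches any target with exponential precision. This is a global version of the ``contracting maps that cover'' of~\cite{BGGS}. Working with vectors instead of ratios lets one argument cover real and complex $\lambda$, and small, moderate and large targets. No distortion estimates or root finding are needed.

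\emph{Reduction.} We keep from~\cite{BGGS} the apex vertex that subtracts a trial value from the number of independent sets, followed by a search in the style of Goldberg and Jerrum~\cite{GJ} and Goldberg and Guo~\cite{GG}. Their gadgets for equality and for bipartiteness are replaced by one path. It uses the fact that two adjacent vertices of activity $-1$ force their outer neighbours to agree. This identity is known in the topology of independence complexes; see Csorba~\cite{Csorba} and Engstr\"om~\cite[Lemma~2.2]{Engstrom}.

\subsection{Developments since the original proof}

De Boer, Buys, Guerini, Peters and Regts~\cite{BBGPR} related zeros of $Z_G$, density of ratios and hardness. In particular, the principle that density implies hardness is theirs. Their main theorem compares closures of sets of activities, so it does not itself give hardness at each point outside $\Lambda_\Delta$. Bencs, Huijben and Regts~\cite{BHR}, working with the chromatic polynomial, gave a cleaner reduction and noted that it would shorten the one in~\cite{BGGS}. It takes exponentially precise gadgets as given, and relies on the hardness of exact evaluation at the complex activity itself. Convexity appears in the work of Bencs, Buys and Peters~\cite{BBP}, where it arises in the limit $\Delta\to\infty$. Here it arises for fixed $\Delta$, by magnifying at a fixpoint.

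\section{Proof outline}\label{sec:outline}

Put $d=\Delta-1$. As $z$ runs from $0$ to $-1/d$, the quantity $z/(1-z)^\Delta$ goes from $0$ to $-\lambda^*$, so $[-\lambda^*,0]\subseteq\Lambda_\Delta$. It therefore suffices to fix, for the rest of the paper, an activity $\lambda\in\CQ$ of one of two kinds.
\begin{itemize}
\item \emph{Real case:} $\lambda<-\lambda^*$. We set $\K=\R$.
\item \emph{Complex case:} $\lambda\notin\Lambda_\Delta\cup\R$. We set $\K=\C$.
\end{itemize}
Our algorithms may use finitely many constants that depend on $\lambda$ and $\Delta$.

\begin{definition}
A \emph{gadget} is a bipartite graph $J$ of maximum degree at most $\Delta$, with a root $r$ of degree at most $d$, such that $Z_J(\lambda)\neq0$. Its \emph{ratio} is $Z_{J-r}(\lambda)/Z_J(\lambda)$. The empty graph counts as a gadget with partition function $1$ and ratio $1$. We denote the set of all ratios by $X$.
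\end{definition}

Note that $X\subseteq\K\cap\CQ$. The three steps of the proof are the following propositions.

\begin{proposition}\label{prop:dense}
The set $X$ is dense in $\K$.
\end{proposition}

\begin{proposition}\label{prop:fast}
Given $a\in\K\cap\CQ$ and a rational $\epsilon\in(0,1)$, one can compute a gadget $J$ whose ratio is within $\epsilon$ of $a$, together with $Z_J(\lambda)$, in time polynomial in the bit sizes of $a$ and $\epsilon$.
\end{proposition}

\begin{proposition}\label{prop:subtract}
Given a graph $H$ and a rational $M$, one can compute in polynomial time a bipartite graph $G$ of maximum degree at most $\Delta$ and a nonzero $W\in\K\cap\CQ$ such that
\[
\Big|\frac{Z_G(\lambda)}{W}-\big(Z_H(1)-M\big)\Big|\leq\frac1{100}.
\]
\end{proposition}

Section~\ref{sec:prelim} contains two standard lemmas. Section~\ref{sec:fast} derives Proposition~\ref{prop:fast} from Proposition~\ref{prop:dense}. Section~\ref{sec:hard} derives Proposition~\ref{prop:subtract} from Proposition~\ref{prop:fast}, and then proves the theorems. Proposition~\ref{prop:dense} is proved in Section~\ref{sec:dense}, which uses only Section~\ref{sec:prelim}.

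\section{Preliminaries}\label{sec:prelim}

\subsection{Attaching gadgets}

For a vector $\lambdab=(\lambda_v)$ of vertex activities, let $Z_G(\lambdab)=\sum_I\prod_{v\in I}\lambda_v$. To \emph{attach} a gadget to a vertex $v$ is to join $v$ by an edge to the root of a new copy of the gadget. Attaching the empty gadget does nothing. Attaching preserves bipartiteness, and the vertices of the gadget still have degree at most $\Delta$.

\begin{lemma}\label{lem:attach}
Let $G'$ be obtained by attaching gadgets to vertices of $G$, and let $W\neq0$ be the product of their partition functions. Let $\lambda_v$ be $\lambda$ times the product of the ratios of the gadgets attached to $v$. Then $Z_{G'}(\lambda)=W Z_G(\lambdab)$, and $Z_{G'-v}(\lambda)=W Z_{G-v}(\lambdab)$ for every vertex $v$ of $G$.
\end{lemma}
\begin{proof}
Fix an independent set $I$ of $G$ and sum over its extensions to $G'$. A gadget $J$ of ratio $x$ attached to $u$ contributes the factor $xZ_J(\lambda)$ if $u\in I$, and $Z_J(\lambda)$ otherwise. Now sum over all $I$, or over those avoiding $v$.
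\end{proof}

Attaching $d$ gadgets to a single vertex, which becomes the new root, gives the tree recursion:
\begin{equation}\label{eq:rec}
F(x_1,\dots,x_d):=\frac1{1+\lambda x_1\cdots x_d}\in X\quad\text{if }x_1,\dots,x_d\in X\text{ and the denominator is nonzero.}
\end{equation}
We write $f(x)=F(x,\dots,x)$, and $f^n$ for the $n$-th iterate of $f$.

\subsection{Linearising at a repelling fixpoint}

The next lemma is due to Koenigs and Poincar\'e; see~\cite[\S8]{Milnor}. We include its classical proof.

\begin{lemma}\label{lem:linear}
Suppose that $f(\omega)=\omega\in\C$ and that $q=f'(\omega)$ has $|q|>1$. Then there is a meromorphic function $\psi$ on $\C$ with $\psi(0)=\omega$, $\psi'(0)=1$ and $f(\psi(t))=\psi(qt)$ for all $t$.
\end{lemma}
\begin{proof}
Let $g$ be the local inverse of $f$ at $\omega$, and choose $c$ with $|q|^{-1}<c<|q|^{-1/2}$. On a small disc around $\omega$ we have $|g(x)-\omega|\leq c|x-\omega|$ and $q(g(x)-\omega)=x-\omega+O(|x-\omega|^2)$. Hence consecutive terms of the sequence $q^n(g^n(x)-\omega)$ differ by $O((|q|c^2)^n)$, and the sequence converges uniformly. The limit $\phi$ is holomorphic, with $\phi(\omega)=0$, $\phi'(\omega)=1$ and $\phi\circ g=\phi/q$. Its local inverse $\psi$ satisfies $\psi(t)=f(\psi(t/q))$ near $0$. Extend $\psi$ to $\C$ by $\psi(t)=f^n(\psi(t/q^n))$, for any sufficiently large $n$.
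\end{proof}

\section{From density to exponential precision}\label{sec:fast}

In this section we prove Proposition~\ref{prop:fast}, assuming Proposition~\ref{prop:dense}. Norms of vectors are Euclidean. For $\mu\neq0$, consider the invertible matrix
\[
A(\mu)=\begin{pmatrix}1&\mu\\1&0\end{pmatrix}.
\]

\begin{lemma}\label{lem:shrink}
There is a finite set $\mathcal B$ of matrices, each a product of one or two matrices $A(\mu)$ with $\mu\in\lambda X\setminus\{0\}$, such that every nonzero row vector $w\in\K^2$ has some $B\in\mathcal B$ with
\begin{equation}\label{eq:shrink}
\|wB\|^2<\tfrac14\,|\det B|\,\|w\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Fix $w=(s,t)$, and at first allow any $\mu\in\K\setminus\{0\}$. Since $wA(\mu)=(s+t,\mu s)$, we have
\[
\frac{\|wA(\mu)\|^2}{|\det A(\mu)|}=\frac{|s+t|^2}{|\mu|}+|\mu||s|^2 .
\]
If $s=0$, this tends to $0$ as $\mu\to\infty$. If $s+t=0$, it tends to $0$ as $\mu\to0$. Otherwise, take $\mu=-(s+t)/s$. The entries of $wA(\mu)$ then sum to zero, and the previous case supplies a second factor. So \eqref{eq:shrink} holds for a product of at most two factors.

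The inequality is strict and $\lambda X$ is dense in $\K$, so we may move the parameters into $\lambda X\setminus\{0\}$. The resulting $B$ works on a neighbourhood of $w$. Finitely many such neighbourhoods cover the unit sphere of $\K^2$, and \eqref{eq:shrink} is invariant under scaling $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fast}]
Fix, for each of the finitely many $\mu$ used in $\mathcal B$, a gadget of ratio $\mu/\lambda$. Let $b=1+|a|$, and take an integer $n\geq3$ of order $\log(2b/\epsilon)$ with $2^{1-n}b^2\leq\epsilon$. Starting from $w=(a,-1)$, multiply the current vector $n$ times on the right by a matrix of $\mathcal B$ that satisfies \eqref{eq:shrink} for it. The product $Q=A(\mu_1)\cdots A(\mu_k)$ of the chosen matrices has $n\leq k\leq2n$ and
\[
\|wQ\|\leq2^{-n}\,b\,|\det Q|^{1/2}.
\]
The longer column $c$ of $Q$ has $\|c\|^2\geq|\det Q|>0$. Therefore
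\begin{equation}\label{eq:column}
|wc|\leq\|wQ\|\leq2^{-n}b\,\|c\|.
\end{equation}

Both columns of $Q$ come from paths. Let $P_h$ be the path $v_1\cdots v_h$ with activities $\mu_1,\dots,\mu_h$. Splitting on whether the first vertex is occupied gives, by induction,
\[
z^{(h)}:=\begin{pmatrix}Z_{P_h}\\ Z_{P_h-v_1}\end{pmatrix}=A(\mu_1)\cdots A(\mu_h)\begin{pmatrix}1\\1\end{pmatrix}.
\]
The columns of $A(\mu)$ are $\binom11$ and $\mu\binom10$, so the columns of $Q$ are $z^{(k-1)}$ and $\mu_kz^{(k-2)}$. Thus, for some $h\in\{k-1,k-2\}$, the vector $z=z^{(h)}$ is a nonzero multiple of $c$. Writing $z_1,z_2$ for its entries, \eqref{eq:column} becomes $|az_1-z_2|\leq2^{-n}b\|z\|$. As $2^{-n}b\leq1/2$, we obtain
\[
\|z\|\leq b|z_1|+|az_1-z_2|\leq b|z_1|+\|z\|/2 .
\]
Hence $\|z\|\leq2b|z_1|$. It follows that $z_1\neq0$ and $|a-z_2/z_1|\leq2^{1-n}b^2\leq\epsilon$.

Let $J$ be the path $v_1\cdots v_h$, rooted at $v_1$, with the gadget of ratio $\mu_i/\lambda$ attached to each $v_i$. The path vertices have degree at most $3$, and the root has degree at most $2$. By Lemma~\ref{lem:attach}, $J$ is a gadget of ratio $z_2/z_1$, and $Z_J(\lambda)$ is $z_1$ times the product of the partition functions of the attached gadgets. All of this takes $O(n)$ exact operations in $\CQ$ on numbers of polynomial size. (After squaring, \eqref{eq:shrink} is a comparison of rationals.)
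\end{proof}

\section{\#P-hardness}\label{sec:hard}

\subsection{Making the graph bipartite and of degree three}

\begin{lemma}\label{lem:paths}
Given a graph $H$ with activities $\lambdab$ in $\K\cap\CQ$, one can compute in polynomial time a bipartite graph $H'$ of maximum degree at most $3$, with activities $\lambdab'$ in $\K\cap\CQ$, such that $Z_{H'}(\lambdab')=Z_H(\lambdab)$ and every vertex of degree $3$ has activity $\lambda$.
\end{lemma}
\begin{proof}
Number the edges of $H$ from $1$ to $m$. Replace each vertex $v$ by a path $v_0v_1\cdots v_{6m}$, and call $v_0,v_3,\dots,v_{6m}$ its \emph{ports}. Give $v_0$ activity $\lambda_v\lambda^{-2m}$, the other ports activity $\lambda$, and the remaining vertices activity $-1$. If the $j$-th edge is $uv$, with its ends in either order, join $u_{6j-3}$ to $v_{6j}$. Every edge of $H'$ joins an odd index to an even one, so $H'$ is bipartite. Each port receives at most one such extra edge, and $v_0$ receives none. This gives the claims about degrees.

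Fix the set of occupied ports, and sum over the states of the two vertices between consecutive ports. The result is $1-1-1=-1$ if neither port is occupied, $1-1=0$ if exactly one is, and $1$ if both are. So only configurations in which all ports of each path agree contribute, and these correspond to the independent sets of $H$. The path of $v$ contributes $(-1)^{2m}=1$ if its ports are unoccupied, and $\lambda_v\lambda^{-2m}\cdot\lambda^{2m}=\lambda_v$ if they are occupied.
\end{proof}

\subsection{Passing to a single activity}

\begin{proof}[Proof of Proposition~\ref{prop:subtract}]
Give every vertex of $H$ activity $1$, and add a vertex of activity $-M$ adjacent to all of them. The partition function is now $Z_H(1)-M$. Apply Lemma~\ref{lem:paths} to obtain $H'$ and $\lambdab'$. Let $\ell$ be the number of vertices of $H'$, let $b$ be the least integer that bounds $|\lambda|$ and all $|\lambda'_v|$, and put $\epsilon=1/(100\,\ell\,(b+2)^\ell)$. This number has polynomial bit size.

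To each vertex $v$ with $\lambda'_v\neq\lambda$, attach a gadget from Proposition~\ref{prop:fast} whose ratio is within $\epsilon/b$ of $\lambda'_v/\lambda$. These vertices have degree at most $2$ in $H'$, so the resulting bipartite graph $G$ has maximum degree at most $\Delta$. By Lemma~\ref{lem:attach}, $Z_G(\lambda)=WZ_{H'}(\lambdab'')$, where $W\neq0$ is known exactly and $|\lambda''_v-\lambda'_v|\leq\epsilon$ for all $v$.

Pass from $\lambdab'$ to $\lambdab''$ one vertex at a time. The partition function is affine in each activity, with a coefficient of norm at most $(b+2)^\ell$. So it changes by at most $\ell\epsilon(b+2)^\ell=1/100$ in total.
\end{proof}

\subsection{Recovering the number of independent sets}

Let $H$ be a graph on $n$ vertices, and let $N=Z_H(1)\in\{1,\dots,2^n\}$. We compute $N$ using each of the oracles. For a given $M$, let $G$ and $W$ be as in Proposition~\ref{prop:subtract}. We will always have $|N-M|\geq1/2$, so that $Z_G(\lambda)\neq0$.

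\begin{proof}[Proof of Theorem~\ref{thm:norm}]
We maintain an integer $M<N$, starting from $M=0$. Put $D=N-M\geq1$. Then $|Z_G(\lambda)/W|$ lies between $0.99D$ and $1.01D$. Divide the oracle's answer on $G$ by a rational within a factor $1.01$ of $|W|$, and multiply by $0.9$. This gives a rational $E$ with $D/2<E\leq D$. Increase $M$ by $\lceil E\rceil-1$. The new value of $D$ is at least $1$ and at most $\lceil D/2\rceil$. After $n$ rounds $D=1$, and $N=M+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arg} and Corollary~\ref{cor:sign}]
Take $M\in\mathbb Z+\frac12$. Modulo $2\pi$, the argument of $Z_G(\lambda)/W$ is within $\arcsin(1/50)$ of $0$ if $N>M$, and within $\arcsin(1/50)$ of $\pi$ if $N<M$. Compute the argument of $W$ to within $0.1$. Since $\pi/3+0.1+\arcsin(1/50)<\pi/2$, the oracle's answer on $G$ tells us which case holds. Binary search then finds $N$. In the real case, the sign of $N-M$ is that of $Z_G(\lambda)/W$, so an oracle for the sign of $Z_G(\lambda)$ is enough.
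\end{proof}

\section{Proof of Proposition~\ref{prop:dense}}\label{sec:dense}

\subsection{The real case}

For $x\in X$, put $\mu(x)=\lambda x^{d-1}$ and $g_x(y)=1/(1+\mu(x)y)$. By \eqref{eq:rec}, $g_x$ maps every point of $X$, except possibly its pole, into $X$. Note that $\mu(x)$ is strictly decreasing for $x>0$.

\begin{lemma}\label{lem:mu}
In the real case, some $x\in X$ has $\mu(x)<-1/4$ and $\mu(x)\notin\{-1/3,-1/2,-1\}$.
\end{lemma}
\begin{proof}
Suppose first that $\mu(x)\geq-1/4$ for all $x\in X\cap[1,2)$. For such $x$ we have $-1/2<\lambda x^d<0$, so $f(x)\in X\cap[1,2)$. The maximum of $(x-1)/x^\Delta$ over $x\geq1$ is $\lambda^*$, attained at $\Delta/d$. Hence
\[
f(x)-x=f(x)\,(1-x-\lambda x^\Delta)\geq|\lambda|-\lambda^*>0 .
\]
Iterating from $1\in X$ gives a contradiction. So there is an $x\in X\cap[1,2)$ with $\mu(x)<-1/4$.

If $\mu(x)=-1/2$, then $g_x(1)=2\in X$, and $\mu(2)<-1/2$. If $\mu(x)=-1/3$, then $g_x$ maps $1\mapsto3/2\mapsto2\mapsto3$, so $3\in X$, and $\mu(3)\leq\mu(x)\cdot3/x<-1/2$.

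It remains to deal with a positive $x\in X$ such that $\mu(x)=-1$. Take a rooted $6$-cycle. Attach $d-2$ gadgets of ratio $x$ to the root, and $d-1$ to each other vertex. In Lemma~\ref{lem:attach}, the root gets activity $-1/x$ and the other vertices get activity $-1$. At activity $-1$, the paths on $5$ and on $3$ vertices have partition functions $1$ and $-1$. So the independent sets of the cycle that avoid the root contribute $1$, and those that contain it contribute $1/x$. We have built a gadget of ratio $x/(x+1)$. Therefore $g_x(x/(x+1))=x+1$ lies in $X$, and $\mu(x+1)<-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}, real case]
Take $x$ from Lemma~\ref{lem:mu}, and let $\mu=\mu(x)$. The M\"obius map $g_x$ has the real matrix $\left(\begin{smallmatrix}0&1\\\mu&1\end{smallmatrix}\right)$, with trace $1$ and determinant $-\mu>1/4$. Its eigenvalues $\tau,\bar\tau$ are thus non-real. So the action of $g_x$ on $\R\cup\{\infty\}$ is conjugate to the rotation of the unit circle by $\zeta=\tau/\bar\tau$, and
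\[
\zeta+\zeta^{-1}+2=\frac{(\tau+\bar\tau)^2}{\tau\bar\tau}=-\frac1\mu\in(0,4).
\]
If $\zeta$ were a root of unity, the rational $-1/\mu$ would be an algebraic integer, and hence equal to $1$, $2$ or $3$. (This is the usual proof of Niven's theorem.) These values have been excluded. The forward orbit of $1$ under $g_x$ is therefore dense and not periodic. It avoids $\infty$, because $g_x$ maps $\infty\mapsto0\mapsto1$. So it lies in $X$.
\end{proof}

\subsection{The complex case: approaching a repelling fixpoint}

The next lemma, and the sequence used to prove it, are from~\cite{BGGS}. The argument that the denominators are nonzero is different.

\begin{lemma}\label{lem:fib}
In the complex case, $f$ has a fixpoint $\omega\in\C$ that is a limit of points of $X\setminus\{\omega\}$, and whose multiplier $q=f'(\omega)$ satisfies $q\notin\R$ and $|q|>1$.
\end{lemma}
\begin{proof}
The fixpoints of $f$ are the roots of $R(t)=1-t-\lambda t^\Delta$. Each root $t$ satisfies $\lambda=(1-t)/t^\Delta$. As $\lambda\notin\R$, no root is real and no two roots are conjugate. The roots are simple, since $R(t)=R'(t)=0$ forces $t=\Delta/d$. They also have distinct norms: two roots of equal norm are at equal distance from $1$, and so would be conjugate. Let $\omega$ be the root of least norm. Then
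\[
q=-d\lambda\omega^{\Delta}=-d(1-\omega)\notin\R .
\]
For $z=1-\omega$ we have $\lambda=z/(1-z)^\Delta$. Since $\lambda\notin\Lambda_\Delta$, this gives $|z|>1/d$, that is, $|q|>1$.

Define $x_0=\dots=x_{d-1}=1$ and $x_k=F(x_{k-1},\dots,x_{k-d})$ for $k\geq d$. To see that no denominator vanishes, assume by symmetry under conjugation that $\lambda$ has argument $\theta\in(0,\pi)$. We show by induction that $1/x_k$ is a nonzero number with an argument $\alpha_k\geq0$, and that any $d$ consecutive $\alpha$'s sum to at most $\theta$. Initially $\alpha_0=\dots=\alpha_{d-1}=0$. For $k\geq d$, the number $\lambda x_{k-1}\cdots x_{k-d}$ has argument $\varphi=\theta-\alpha_{k-1}-\dots-\alpha_{k-d}\in[0,\pi)$. Adding $1$ to it gives a nonzero number with argument $\alpha_k\in[0,\varphi]$. Thus $\alpha_k+\dots+\alpha_{k-d}\leq\theta$, which completes the induction. By \eqref{eq:rec}, every $x_k$ lies in $X$.

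Now let $p_k=1/(x_0\cdots x_{k-1})$. Then $p_0=\dots=p_d=1$ and $p_{k+1}=p_k+\lambda p_{k-d}$ for $k\geq d$, so $\sum_kp_kt^k=1/R(t)$. By partial fractions, $p_k\sim c\,\omega^{-k}$ for some $c\neq0$. Hence $x_k=p_k/p_{k+1}\to\omega$. Finally, $x_k\neq\omega$ for infinitely many $k$. Otherwise $p_k$ would eventually be geometric, and $1/R$ would have only one pole.
\end{proof}

\subsection{The complex case: from one limit point to the whole plane}

\begin{proof}[Proof of Proposition~\ref{prop:dense}, complex case]
Let $\omega$ and $q$ be as in Lemma~\ref{lem:fib}. Choose $y_n\in X\setminus\{\omega\}$ tending to $\omega$, and integers $k_n\to\infty$ with $1\leq|q^{k_n}(y_n-\omega)|<|q|$. After passing to a subsequence, $q^{k_n}(y_n-\omega)$ converges to some $c_0\neq0$. For $j\in\mathbb Z$, let
\[
T_j=\big\{c\in\C\ \big|\ q^{k_n+j}(u_n-\omega)\to c\text{ for some sequence }u_n\in X\big\},
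\qquad T=\bigcup_{j\in\mathbb Z}T_j .
\]
Clearly $T$ contains $q^jc_0$ for every $j$.

\medskip\noindent\textbf{Step 1: $T$ is dense in $\C$.}
By symmetry, every partial derivative of $F$ at $(\omega,\dots,\omega)$ equals $q/d$. So, near this point,
\[
F(x_1,\dots,x_d)-\omega=q\cdot\frac1d\sum_{i=1}^d(x_i-\omega)+O\big(\max_i|x_i-\omega|^2\big).
\]
Take $c_1,\dots,c_d\in T_j$, and apply $F$ term by term to sequences that witness this. For large $n$ the result lies in $X$, by \eqref{eq:rec}. Multiplying the expansion by $q^{k_n+j-1}$ shows that $(c_1+\dots+c_d)/d\in T_{j-1}$. In particular $T_j\subseteq T_{j-1}$. Any $d$ points of $T$ therefore lie in a common $T_j$, and their average lies in $T$. It follows that the closure $\overline T$ is convex.

If $\overline T\neq\C$, then $\overline T$ lies in a half-plane, so $\operatorname{Re}(\beta c_0q^j)$ is bounded above for some $\beta\neq0$. But as $j$ increases, the argument of $\beta c_0q^j$ moves round the circle in steps of a fixed size $\gamma\in(0,\pi)$, because $q\notin\R$. It thus visits $[-\gamma/2,\gamma/2]$ infinitely often, while $|q^j|\to\infty$. This is a contradiction.

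\medskip\noindent\textbf{Step 2: $X$ is dense in $\C$.}
Let $S$ be the closure of $X\cup\{0,\infty\}$ in the Riemann sphere. We have $f(X)\subseteq X\cup\{\infty\}$, $f(\infty)=0$ and $f(0)=1$, so $f(S)\subseteq S$. Let $\psi$ be the function of Lemma~\ref{lem:linear}, and let $c\in T_j$ be witnessed by $u_n$. Since $\psi(0)=\omega$ and $\psi'(0)=1$, for large $n$ we can write $u_n=\psi(t_n)$ with $t_n=(1+o(1))(u_n-\omega)$. Then
\[
f^{k_n+j}(u_n)=\psi(q^{k_n+j}t_n)\longrightarrow\psi(c),
\]
and so $\psi(c)\in S$. By Step~1, $S$ contains $\psi(\C)$. This image is dense: if it missed a disc with centre $a$, then $1/(\psi-a)$ would be a bounded non-constant entire function. Hence $S$ is the whole sphere, and $X$ is dense in $\C$.
\end{proof}

\end{document}
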